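\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cd}{cd}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Free normal subgroups of fundamental groups]{Free normal subgroups of fundamental groups of affine varieties in nonzero characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fundamental group of a connected affine variety of any positive dimension, over any field of nonzero characteristic, is an extension of a product of alternating groups by a free profinite group. Over a countable field, the closed normal subgroup generated by almost any element is also shown to be free.
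\end{abstract}
\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic zero, the algebraic fundamental group of a variety is the profinite completion of a finitely presented group. In characteristic $p>0$, wild ramification makes the fundamental group of an affine variety infinitely generated, and no presentation is known even for the affine line. For smooth affine curves the finite quotients were determined by Raynaud [Ray] and Harbater [Ha]. In higher dimension the description of the finite quotients proposed by Abhyankar is false, as Harbater and van der Put showed [HP]. The group is nevertheless of basic interest, since by a theorem of Achinger [Ach] it computes the cohomology of all finite locally constant sheaves on the variety.

One way to describe a profinite group which is too large to be presented is to exhibit it as an extension of a known group by a free group. The Shafarevich conjecture predicts such a description of the absolute Galois group of $\QQ$ with abelian quotient. With a different quotient there is the following result, in which $\hat F_\omega$ is the free profinite group of countably infinite rank.

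\begin{thm}({\bf Fried, V\"olklein [FV]})
The absolute Galois group of $\QQ$ fits into an exact sequence
$$1\rightarrow \hat F_\omega\rightarrow \Gal(\overline{\QQ}/\QQ)\rightarrow \prod_{n\ge 2}S_n\rightarrow 1.$$
\end{thm}

For fundamental groups, Kumar ([Ku1], [Ku2]) proved that the commutator subgroup of $\pi_1(C)$ is free when $C$ is a smooth affine curve over an algebraically closed field of characteristic $p$. Further free subgroups of $\pi_1(C)$ were found by Pacheco, Stevenson and Zalesskii [PSZ] and by Bary-Soroker and Kumar [BK]. Harbater and Stevenson [HS] showed that each finite embedding problem for $\pi_1(C)$ has a proper solution on some open subgroup. These results depend on patching of covers of curves and on the projectivity of $\pi_1(C)$. Neither tool is available in higher dimension, and the commutator subgroup already fails to be free for the affine plane (Proposition 3.5).

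In this paper we prove a freeness theorem in all dimensions and over all base fields of characteristic $p$. Let $k$ be such a field, and let $X$ be a connected quasi-affine $k$-scheme of finite type and positive dimension. No smoothness or normality is assumed. Let $\pi_1^{alt}(X)$ be the intersection of the kernels of all surjections from $\pi_1(X)$ to the alternating groups $A_n$, $n\ge5$. There is an exact sequence
$$1\rightarrow \pi_1^{alt}(X)\rightarrow \pi_1(X)\rightarrow \prod_{n\ge5}A_n^{\kappa_n}\rightarrow 1$$
for certain cardinals $\kappa_n$. Our main result (Theorem 4.1) implies that \emph{$\pi_1^{alt}(X)$ is a free profinite group of rank $\max(\card(k),\aleph_0)$}. The same holds for the intersection of all maximal open normal subgroups of $\pi_1(X)$.

Over a countable field we prove two further results. One copy of each alternating group is enough (Theorem 6.3). For instance, for every $X$ as above over $\overline{\FF}_p$ there is an exact sequence
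$$1\rightarrow \hat F_\omega\rightarrow \pi_1(X)\rightarrow \prod_{n\ge \max(5,p)}A_n\rightarrow 1.$$
Also, the closed normal subgroup generated by almost any element of $\pi_1(X)$ is free (Theorem 6.4). This is the analogue of a theorem of Jarden on Hilbertian fields [Jar]. For smooth curves over an algebraically closed field these statements are close to those of [BK]. In dimension at least two we know of no earlier result of this kind, even for the affine plane. We do not determine the extensions above, nor the set of finite quotients of $\pi_1(X)$.

Section 2 fixes the notation. In Section 3 we describe the alternating quotient and prove the form of Hilbert's irreducibility theorem that we need. Section 4 is group theoretic. It reduces the main theorem to the assertion that an embedding problem with kernel $H$ has a large weak solution once $H$ is replaced by $H\wr A_n$.

In Section 5 we construct a universal solution of this kind. It is an equivariant \'etale cover of a linear representation, defined over $\FF_p$ and independent of $X$. It rests on the fact that adding a $p$-th power to an \'etale function leaves it \'etale. This device is used by Katz [Kat], Kedlaya [Ked] and Achinger [Ach], and by Tamagawa in his unramified versions of the theorems of Rumely and Moret-Bailly [Tam]. The use of covers with large simple monodromy to obtain linear disjointness follows the work of Fried and Jarden on stable fields (see [FJ, Chapter 18]).

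In Section 6 the universal solution is twisted and pulled back to $X$. This completes the proofs. Split and nonsplit embedding problems are treated together, and no patching is needed.

\section{Definitions and notations}

Throughout, $k$ is a field of characteristic $p>0$ and $\kappa=\max(\card(k),\aleph_0)$. We fix a connected quasi-affine $k$-scheme $X$ of finite type and positive dimension, with a geometric point $\bar x$, and put $\pi=\pi_1(X,\bar x)$. A \emph{cover} is a finite \'etale surjective morphism. The pointed connected cover attached to an open subgroup $U\subset\pi$ is denoted by $X_U$. There are at most $\kappa$ covers of $X$ up to isomorphism. Hence $\pi$, and each closed subgroup of $\pi$, has at most $\kappa$ open subgroups.

A set $I$ of integers $\ge5$ is called \emph{cofinal} if every positive integer divides some element of $I$. We write $\pi^I$ for the intersection of the open normal subgroups $U$ of $\pi$ with $\pi/U\cong A_n$ for some $n\in I$.

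Homomorphisms of profinite groups are continuous, and \emph{free} means free on a set converging to $1$. A finite \emph{embedding problem} for a profinite group $N$ is a pair of surjections $\beta:N\to G$ and $\alpha:\Gamma\to G$ with $\Gamma$ finite. Its \emph{kernel} is $H=\ker\alpha$. A homomorphism $\theta:N\to\Gamma$ with $\alpha\theta=\beta$ is a \emph{weak solution}, and it is a \emph{proper solution} if it is onto. A \emph{lifting problem} is a pair $(\phi:\pi\to G,\ \alpha:\Gamma\to G)$ of the same kind, except that $\phi$ need not be onto.

We regard the wreath product $\Gamma\wr S_n$ as the automorphism group of the right $\Gamma$-set $\{1,\dots,n\}\times\Gamma$. The element $(\gamma_1,\dots,\gamma_n;\tau)$ sends $(i,\gamma)$ to $(\tau(i),\gamma_i\gamma)$. The $i$-th coordinate on $\Gamma^n$ is denoted by $\pr_i$. Given $\alpha$ as above, put
$$E_n(\alpha)=\{(\gamma_1,\dots,\gamma_n;\tau)\in\Gamma\wr A_n:\ \alpha(\gamma_1)=\dots=\alpha(\gamma_n)\}.$$
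The common value of the $\alpha(\gamma_i)$ gives an exact sequence
$$1\rightarrow H\wr A_n\rightarrow E_n(\alpha)\rightarrow G\rightarrow 1.$$
For $n>|H|$, a subgroup $M\subset H\wr A_n$ is called \emph{full} if $M$ maps onto $A_n$ and $M\cap H^n$ maps onto the product of the first $|H|+1$ factors of $H^n$.

Finite groups act on schemes on the right, and torsors are not assumed to be connected.

\section{Alternating quotient}

\begin{thm}
Let $\kappa_n$ be the number of open normal subgroups of $\pi$ with quotient $A_n$, for $n\ge5$. Then $\pi/\pi^I\cong\prod_{n\in I}A_n^{\kappa_n}$. Moreover $\kappa_n=\kappa$ in each of the following cases.\\
$(1)$ $k$ contains $\overline{\FF}_p$ and $n\ge p$.\\
$(2)$ $n$ is divisible by a certain integer depending only on $p$.
\end{thm}

The proof needs a form of Hilbert's irreducibility theorem. The next two lemmas are variants of standard arguments (see [FJ, Chapter 13]).

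\begin{lm}
Let $B$ and $\Sigma$ be smooth irreducible varieties over an algebraically closed field, and let $\cT\to B\times\Sigma$ be a connected cover. Let $\mathcal G$ be the absolute Galois group of the function field of $B$. For a closed point $z\in\Sigma$, let $\mathcal G_z$ be the kernel of the action of $\mathcal G$ on the geometric generic fiber of $\cT|_{B\times\{z\}}\to B$. If the groups $\mathcal G_z$ generate $\mathcal G$, then the fibers of $\cT\to B$ over a dense open subset of $B$ are geometrically connected.
\end{lm}

\begin{proof}
The scheme $\cT$ is smooth and connected, hence irreducible. So $\mathcal G$ permutes transitively the connected components of the geometric generic fiber of $\cT\to B$. Each component maps onto $\Sigma$, so it meets the fiber over $z$ and is fixed by $\mathcal G_z$. Hence there is only one component. Geometric connectedness of fibers is a constructible property [EGA, 9.7.7].
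\end{proof}

\begin{lm}
Let $x$ be transcendental over $k$. Consider a family of fewer than $\kappa$ finite extensions $L_\mu$ of $k(x)$, with covers $T_\mu\to\Aff^d_{L_\mu}$ which are geometrically connected over $L_\mu$. Then there is $a\in k[x]^d$ such that the fiber of every $T_\mu$ over $a$ is connected.
\end{lm}

\begin{proof}
Suppose $k$ is finite, so that the family is finite. The points of $L_\mu^d$ with connected fiber contain a separable Hilbert subset of $L_\mu^d$, hence one of $k(x)^d$ [FJ, \S\S12.2--12.3]. The intersection of these subsets meets $k[x]^d$, because $k[x]$ is a Hilbertian ring [FJ, Proposition 13.4.1].

Suppose $k$ is infinite, and consider one member $T\to\Aff^d_L$ of the family. Choose a smooth irreducible curve $\Sigma$ over $\bar k$ whose function field contains $L$. After shrinking $\Sigma$, the function $x$ is regular on $\Sigma$ and the base change of $T$ extends to a connected cover of $\Aff^d\times\Sigma$. Let $\cT$ be its pullback by
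$$\Aff^{2d}\times\Sigma\to\Aff^d\times\Sigma,\qquad (a,a',z)\mapsto(a+a'x(z),z).$$
This map has a section, so $\cT$ is connected.

Choose $z_0,z_1\in\Sigma$ with $x(z_0)\ne x(z_1)$. The vectors $u_i=a+a'x(z_i)$, $i=0,1$, together form a coordinate system on $\Aff^{2d}$. The group $\mathcal G_{z_i}$ contains the kernel of the restriction to the absolute Galois group of $\bar k(u_i)$. These two kernels generate $\mathcal G$, since the separable closures of $\bar k(u_0)$ and $\bar k(u_1)$ are linearly disjoint over $\bar k$. By Lemma 3.2 there is a nonzero polynomial $F$ over $\bar k$ such that $\cT_{(a,a')}$ is connected whenever $F(a,a')\neq0$. This curve is smooth, hence irreducible. So for such $(a,a')\in k^{2d}$, the fiber of $T$ over $a+a'x$ is connected.

Finally, fewer than $\card(k)$ nonzero polynomials are simultaneously nonzero at some point of $k^{2d}$. Indeed one may choose the coordinates one at a time, and at each step each polynomial excludes only finitely many values.
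\end{proof}

\begin{pro}
Let $G$ be a finite group and $Y\to X$ a $G$-torsor. Let $\WW$ be an affine space over $k$ with a linear action of $G$, and let $T\to\WW$ be a geometrically connected cover. Let $(Y_\mu)$ be a family of fewer than $\kappa$ connected covers of $X$, each with an $X$-morphism to $Y$. Then there is a $G$-equivariant $k$-morphism $s:Y\to\WW$ such that $Y_\mu\times_\WW T$ is connected for every $\mu$.
\end{pro}

\begin{proof}
Equivariant morphisms $Y\to\WW$ are the global sections of the vector bundle $(Y\times\WW)/G$ on $X$. Since $X$ is quasi-affine, this bundle is generated by its global sections. Let $\xi$ be the generic point of an irreducible curve in $X$. Choose global sections $s_1,\dots,s_d$ which form a basis at $\xi$, and a function $x\in\cO(X)$ whose value at $\xi$ is transcendental over $k$.

For each $\mu$ choose a point of $Y_\mu$ over $\xi$. Its residue field $L_\mu$ is finite over $k(x)$. The values of the $s_j$ at this point identify $\WW_{L_\mu}$ with $\Aff^d_{L_\mu}$. Apply Lemma 3.3 to the covers $T_{L_\mu}$, and put $s=\sum a_js_j$. Then $Y_\mu\times_\WW T$ is a cover of the connected scheme $Y_\mu$ with a connected fiber. So it is connected.
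\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Distinct open normal subgroups with nonabelian simple quotients are independent, which gives the product decomposition. In case $(1)$ the group $A_n$ is generated by its Sylow $p$-subgroups. By [Ray] it is the Galois group of a connected cover $T$ of the affine line over $\overline{\FF}_p$. Suppose $\kappa_n<\kappa$. Apply Proposition 3.4, with $G=1$, to the family consisting of $X$ and all its connected $A_n$-covers. Then $s^*T$ is a connected $A_n$-cover of $X$ which stays connected when pulled back to itself. This is impossible. Case $(2)$ follows in the same way from Theorem 6.1 below, applied with $\Gamma=G=1$.
\end{proof}

The following observation shows that abelian quotients cannot serve in higher dimension.

\begin{pro}
If $k$ is algebraically closed and $d\ge2$, then the commutator subgroup of $\pi_1(\Aff^d)$ is not free.
\end{pro}

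\begin{proof}
Let $l\ne p$ be a prime. The abelianization of $\pi_1(\Aff^d)$ is a pro-$p$ group by Kummer theory. So $\pi_1(\Aff^d)$ and its commutator subgroup have the same $l$-cohomological dimension. The map $t\mapsto t+t^{-p}$ in each coordinate makes $\mathbb G_m^d$ a cover of $\Aff^d$. The cup product of the Kummer classes of two coordinates is nonzero in $H^2(\mathbb G_m^d,\ZZ/l\ZZ)$, hence also in $H^2(\pi_1(\mathbb G_m^d),\ZZ/l\ZZ)$. So $\cd_l\pi_1(\Aff^d)\ge2$.
\end{proof}

\section{Group theory}

\begin{thm}(Main theorem)
Let $X$ be a connected quasi-affine scheme of finite type and positive dimension over a field $k$ of characteristic $p>0$, and let $I$ be cofinal. Then $\pi^I$ is free of rank $\kappa=\max(\card(k),\aleph_0)$. More generally, so is every closed normal subgroup $N$ of $\pi$ such that $N\subset\pi^I$ and $\pi/N$ is a product of finite simple groups.
\end{thm}

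The second assertion applies to the intersection of all maximal open normal subgroups of $\pi$. We shall use the following criteria for freeness.

\begin{thm}({\bf Iwasawa; Chatzidakis, Melnikov [FJ, \S24.8, \S25.1]})
Let $N$ be a profinite group.\\
$(1)$ If $N$ has at most countably many open subgroups and every finite embedding problem for $N$ has a proper solution, then $N\cong\hat F_\omega$.\\
$(2)$ If every finite embedding problem for $N$ with nontrivial kernel has exactly $\kappa$ proper solutions, then $N$ is free of rank $\kappa$.
\end{thm}

The usual induction to a wreath product turns embedding problems for a normal subgroup into lifting problems for $\pi$.

\begin{pro}
Let $N$ be a closed normal subgroup of $\pi$.\\
$(1)$ Suppose that for every lifting problem $(\phi,\alpha)$ with kernel $H$ there is a homomorphism $\psi:N\to\Gamma$ with $\alpha\psi=\phi|_N$ and $\psi(N)\supset H$. Then every finite embedding problem for $N$ has a proper solution.\\
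$(2)$ Suppose further that for each set $\cU$ of fewer than $\kappa$ open normal subgroups of $\pi$ contained in $\ker\phi$, one can choose $\psi$ with $\psi(N\cap U)=H$ for all $U\in\cU$. Then $N$ is free of rank $\kappa$.
\end{pro}

\begin{proof}
Let $\beta:N\to G_0$ and $\alpha_0:\Gamma_0\to G_0$ form an embedding problem with kernel $H_0$. Choose an open normal subgroup $O$ of $\pi$ with $O\cap N\subset\ker\beta$. Then $\beta$ extends to $\pi_0=NO$. Put $\Delta=\pi/\pi_0$. The induced $\pi$-set $\pi\times^{\pi_0}G_0$ is a free right $G_0$-set with orbit set $\Delta$. It gives a homomorphism $\phi:\pi\to G_0\wr\Delta$ such that $\phi(\pi_0)\subset G_0^\Delta$ and the coordinate of $\phi|_{\pi_0}$ at $1\in\Delta$ is $\beta$.

Let $\alpha:\Gamma_0\wr\Delta\to G_0\wr\Delta$ be induced by $\alpha_0$. Its kernel is $H=H_0^\Delta$. Any $\psi$ as in $(1)$ takes values in $\Gamma_0^\Delta$. Its coordinate $\theta$ at $1\in\Delta$ satisfies $\alpha_0\theta=\beta$ and $\theta(N)\supset H_0$. So $\theta$ is a proper solution.

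For $(2)$, let $H_0\ne1$. There are at most $\kappa$ proper solutions $\theta_\mu$. Suppose there are fewer. For each $\mu$ choose an open normal subgroup $U_\mu\subset\ker\phi$ of $\pi$ with $\theta_\mu(N\cap U_\mu)=1$. The hypothesis gives a proper solution $\theta$ with $\theta(N\cap U_\mu)=H_0$ for all $\mu$. It differs from every $\theta_\mu$, which is a contradiction. Now apply Theorem 4.2(2).
\end{proof}

Next come three lemmas on full subgroups. In them $\alpha:\Gamma\to G$ is a fixed surjection of finite groups with kernel $H$.

\begin{lm}
Let $\epsilon>0$, and let $n$ be large in terms of $H$ and $\epsilon$. Let $\epsilon n\le m\le n$. Suppose that $M\subset H\wr A_n$ acts transitively on the $m$-tuples of elements of $\{1,\dots,n\}\times H$ with distinct first entries. Then $M$ is full.
\end{lm}

\begin{proof}
An $m$-transitive subgroup of $S_n$ which does not contain $A_n$ has $m=O(\log n)$, by a theorem of Wielandt [DM, \S5.5]. So $M$ maps onto $A_n$. Put $r=|H|+1$, so that $r\le m$. Let $M'\subset M$ consist of the elements whose permutation fixes $1,\dots,r$. By transitivity, the first $r$ coordinates define a surjection $M'\to H^r$. Also $M'/(M\cap H^n)=A_{n-r}$. So the quotient of $H^r$ by the image of $M\cap H^n$ is a quotient of $A_{n-r}$. For large $n$ the group $A_{n-r}$ is simple and larger than $H^r$, so this quotient is trivial.
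\end{proof}

Let $M$ be full, and let $M_0$ be a normal subgroup of $M$ contained in $H^n$. Then $\pr_1(M_0)$ is normal in $\pr_1(M\cap H^n)=H$. Conjugating by elements of $M$, we see that $\pr_i(M_0)=\pr_1(M_0)$ for all $i$. This remark is used in the next two proofs.

\begin{lm}
Let $M$ be full, and let $M_0\subset H^n$ be a normal subgroup of $M$ such that $M/M_0$ is a product of simple groups. Then $\pr_1(M_0)=H$.
\end{lm}

\begin{proof}
Put $\bar H=H/\pr_1(M_0)$, and let $\bar M$ be the image of $M$ in $\bar H\wr A_n$. It is a quotient of $M/M_0$, hence a product of simple groups. So its normal subgroup $\bar M\cap\bar H^n$ is a direct factor. The complementary factor maps onto $A_n$ and centralizes $\bar M\cap\bar H^n$. Hence all the coordinates of an element of $\bar M\cap\bar H^n$ are conjugate to the first one. Thus $\pr_1$ is injective on this group. But the group maps onto $\bar H^2$, so $\bar H=1$.
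\end{proof}

\begin{lm}
Let $M$ be full, and let $g_0\in E_n(\alpha)$ normalize $M$. Then the coset $g_0M$ contains an element $g\in\Gamma^n$ with the following property. The normal subgroup $M_0$ of $M$ generated by the elements $gyg^{-1}y^{-1}$, $y\in M$, lies in $H^n$ and satisfies $\pr_1(M_0)=H$.
\end{lm}

\begin{proof}
Since $M$ maps onto $A_n$, the coset contains an element $g=(\gamma_1,\dots,\gamma_n)$ of $\Gamma^n$. All the $\gamma_i$ lie in one coset of $H$. After multiplying by an element of $M\cap H^n$, we may assume that they exhaust this coset. Clearly $M_0\subset H^n$. Put $H_0=\pr_1(M_0)$.

Taking $y\in M\cap H^n$ gives $\gamma_1h\gamma_1^{-1}h^{-1}\in H_0$ for every $h\in H$. Taking $y$ whose permutation sends $i$ to $1$ gives $\gamma_1h\gamma_i^{-1}h^{-1}\in H_0$ for some $h\in H$. For this $h$ we get $h\gamma_1\gamma_i^{-1}h^{-1}\in H_0$. Since $H_0$ is normal in $H$, it contains all the elements $\gamma_1\gamma_i^{-1}$. These exhaust $H$.
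\end{proof}

\begin{proof}[Proof of Theorem 4.1]
We check the hypotheses of Proposition 4.3. Let $(\phi,\alpha)$ and $\cU$ be given, and assume as we may that $\ker\phi\in\cU$. Since $I$ is cofinal, Theorem 6.1 below gives $n\in I$ and a lift $\rho:\pi\to E_n(\alpha)$ of $\phi$ such that $\rho(U)$ is full for all $U\in\cU$. The induced map $\pi\to A_n$ is onto, so it is trivial on $N$. Thus $\rho(N)\subset\Gamma^n$, and $\psi=\pr_1\circ\rho|_N$ is a homomorphism lifting $\phi|_N$.

Let $U\in\cU$. The group $U/(N\cap U)$ is a closed normal subgroup of $\pi/N$, so it is a product of finite simple groups. The same is then true of its quotient $\rho(U)/\rho(N\cap U)$. By Lemma 4.5 we have $\psi(N\cap U)=H$.
\end{proof}

\begin{cor}
Let $X$ be affine and $I$ cofinal, and let $X^I\to X$ be the pro-\'etale cover with group $\pi/\pi^I$. Then $H^i(X^I,\mathcal F)=0$ for all $i\ge2$ and all locally constant sheaves $\mathcal F$ of finite abelian groups on $X^I$.
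\end{cor}

\begin{proof}
The scheme $X^I$ is a connected affine $\FF_p$-scheme. By [Ach], its cohomology with such coefficients is that of its fundamental group. This group is $\pi^I$, which is free.
\end{proof}

\section{Covers of a linear representation}

In this section the base field is $\FF_p$. We fix a surjection of finite groups $\alpha:\Gamma\to G$ with kernel $H$. Let $K_4$ be the Klein four group. It will be used only to control signs.

Embed $\Gamma\times K_4$ in a symmetric group. That symmetric group is the Galois group of an extension of $\FF_p(t)$ which is regular over $\FF_p$ [FJ, \S16.2]. Choose a nonconstant $h\in\FF_p[t]$ vanishing at the finite branch points. Let $D$ be the normalization of $\spec\FF_p[t,1/h]$ in the extension. It is a smooth geometrically connected affine curve on which $\Gamma\times K_4$ acts freely. The group $G\times K_4$ acts freely on $C=D/H$.

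The function $b=t+h^{-p}$ has poles exactly at infinity and at the zeros of $h$, and $db=dt$. So it defines an invariant cover $b:C\to\Aff^1$, of some degree $e\ge4$. Let $\bar C$ be the smooth completion of $C$. Let $P$ be the polar divisor of $b$, and let $\partial$ be the reduced divisor with support $\bar C\setminus C$.

Put $q=p^2$. For a large integer $m$, put
$$V=H^0(\bar C,\cO(mP-\partial)),\qquad W=\{v^q:v\in V\},\qquad n=mqe.$$
Let $\VV$ and $\WW$ be the affine spaces attached to the $\FF_p$-vector spaces $V$ and $W$. Over a perfect field, the points of $\WW$ are exactly the $q$-th powers of the points of $\VV$. The group $G$ acts linearly on $\WW$, in such a way that the function $(c,w)\mapsto w(c)$ on $C\times\WW$ is invariant. Define
$$Z=\{(c,w)\in C\times\WW:\ b(c)^{mq}-b(c)+w(c)=0\},\qquad \tilde Z=D\times_CZ.$$
Then $G$ acts on $Z$, the group $\Gamma$ acts freely on $\tilde Z$, and $\tilde Z\to Z$ is an $H$-torsor.

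\begin{lm}
The projection $Z\to\WW$ is a cover of degree $n$.
\end{lm}

\begin{proof}
The equation of $Z$ is a section of $\cO(mqP)$ on $\bar C\times\WW$. At each point of $\partial$, the term $b^{mq}$ has a pole of larger order than the other two terms. So the section has no zero on $\partial\times\WW$. Hence $Z$ is proper and affine over $\WW$, and therefore finite. The differential of the equation relative to $\WW$ is $-db$, which has no zero on $C$. So $Z\to\WW$ is \'etale. Its degree is $\deg(mqP)=n$.
\end{proof}

Let $T$ be the scheme of tuples $(d_1,\dots,d_m,w)$ with $(d_i,w)\in\tilde Z$, such that the images $c_i\in C$ of the $d_i$ are distinct. It is a cover of $\WW$.

\begin{lm}
For large $m$, the scheme $T$ is geometrically connected.
\end{lm}

\begin{proof}
Project $T$ to the open subset of $D^m$ on which the $c_i$ are distinct. This subset is geometrically irreducible. The fiber over a geometric point is defined in $\WW$ by the linear equations
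$$w(c_i)=b(c_i)-b(c_i)^{mq},\qquad 1\le i\le m.$$
The divisor $mP-\partial-\sum c_i$ has degree $m(e-1)-\deg\partial$, so it is nonspecial for large $m$. Hence the values $v(c_i)$ can be prescribed arbitrarily for $v\in\VV$. So can the values $w(c_i)=v(c_i)^q$. Thus $T$ is a torsor under a vector bundle on a geometrically irreducible scheme.
\end{proof}

Let $S\to\WW$ be the double cover whose geometric fiber at $w$ is the set of orderings of $Z_w$ up to even permutations. The group $G$ acts on $S$.

\begin{lm}
For large $m$, the cover $S\to\WW$ becomes trivial over $\overline{\FF}_p$.
\end{lm}

\begin{proof}
For odd $p$ this follows from Kummer theory. Let $p=2$, so that $q=4$, and work over $F=\overline{\FF}_2$. Suppose $S$ is connected. The map $\VV\to\WW$, $v\mapsto v^4$, is a universal homeomorphism. So the pullback of $S$ by
$$\VV\times\Aff^1\to\WW,\qquad (v,\lambda)\mapsto(\lambda v)^4$$
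is connected. It is constant along $\lambda=0$. By Lemma 3.2, its restriction to $\{v\}\times\Aff^1$ is connected for general $v$. For large $m$ the sheaf $\cO(mP-\partial)$ is very ample. So we may also assume that $v$, as a section of this sheaf, has only simple zeros and has none on $\partial$.

A connected double cover of $\Aff^1_F$ is wildly ramified at infinity. Put $R=F[[\lambda^{-1}]]$ and $f=b^m+\lambda v$. We shall reach a contradiction by showing that the wild inertia group of $F((\lambda^{-1}))$ acts by even permutations on the $4me$ solutions of $f^4=b$.

We attach an open disc to each of the $me$ points $Q$ of $\bar C$ which are zeros of $v$ in $C$ or points of $\partial$. Let $z$ be a local parameter at $Q$.

If $Q$ is a zero of $v$, take the disc $|z|<1$. Then $u=f/\lambda$ lies in $R[[z]]$, and its reduction modulo $\lambda^{-1}$ has a simple zero. So $R[[z]]=R[[u]]$. Put $(a,\beta,\delta)=(1,0,0)$.

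If $Q\in\partial$, let $\beta\ge1$ be the order of the pole of $b$ at $Q$, and let $\nu$ be the order of $db$ at $Q$. We have
$$f=z^{-m\beta}\bigl(\epsilon_0(z)+\lambda z\epsilon_1(z)\bigr)$$
with units $\epsilon_0,\epsilon_1$ of $F[[z]]$. Put $z=(c+z')/\lambda$, where $c=\epsilon_0(0)/\epsilon_1(0)$, and take the disc $|z'|<1$. Then $u=\lambda^{-m\beta}f$ lies in $R[[z']]$, and its reduction is $\epsilon_1(0)z'(c+z')^{-m\beta}$. So $R[[z']]=R[[u]]$. Put $a=m\beta$ and $\delta=\beta+\nu+1$.

In both cases $f=\lambda^au$ and $b=\lambda^\beta\Phi(u)$, where $\Phi\in R[[u]]$ and $|\Phi'(0)|=|\lambda|^{-\delta}$. The equation $f^4=b$ becomes
$$u^4=\epsilon\,\Phi(u),\qquad \epsilon=\lambda^{\beta-4a}.$$
By Weierstrass preparation it has four roots $u_1,\dots,u_4$ in the disc. They are distinct by Lemma 5.1, and they form a Galois stable set. The $me$ discs are disjoint, so they account for all the solutions.

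Since $\beta$ and $\delta$ do not depend on $m$, for large $m$ we have $|u_i|\le|\epsilon|^{1/4}<|\Phi'(0)|$. For $i\ne j$ it follows that
$$(u_i-u_j)^3=\epsilon\,\frac{\Phi(u_i)-\Phi(u_j)}{u_i-u_j}=\epsilon\,\Phi'(0)(1+r_{ij}),\qquad |r_{ij}|<1.$$
Let $\eta$ be a cube root of $\epsilon\,\Phi'(0)$. The residue of $(u_i-u_j)/\eta$ lies in $\FF_4^\times$. So the residues of the $(u_j-u_1)/\eta$ identify the four roots with $\FF_4$. Wild inertia fixes $\eta$ and acts trivially on the residue field. Hence it acts on the four roots by translations of $\FF_4$. These are even permutations.
\end{proof}

\begin{pro}
For large $m$, the cover $S\to\WW$ has a $G$-equivariant section over $\FF_p$.
\end{pro}

\begin{proof}
By Lemma 5.3, the two geometric components of $S$ correspond to the two points of its fiber over $0\in\WW$. The group $K_4$ acts freely on $Z_0(\overline{\FF}_p)=\{c:b(c)^{mq}=b(c)\}$. This action commutes with those of $G$ and $\Gal(\overline{\FF}_p/\FF_p)$. The centralizer in $S_n$ of a free action of $K_4$ is $K_4\wr S_{n/4}$, which is contained in $A_n$. So each component is defined over $\FF_p$ and is stable under $G$.
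\end{proof}

\section{Embedding problems}

We return to the scheme $X$. The following result completes the proofs of Theorems 3.1 and 4.1.

\begin{thm}
Let $\alpha:\Gamma\to G$ be a surjection of finite groups. There is an integer $n_0\ge5$, depending only on $p$ and $\alpha$, with the following property. Let $n$ be a positive multiple of $n_0$ and $\phi:\pi\to G$ a homomorphism. Let $\cU$ be a set of fewer than $\kappa$ open normal subgroups of $\pi$ contained in $\ker\phi$. Then $\phi$ lifts to a homomorphism $\rho:\pi\to E_n(\alpha)$ such that $\rho(U)$ is full for every $U\in\cU$.
\end{thm}

\begin{proof}
Choose $m_0$ such that for all $m\ge m_0$ the results of Section 5 hold, and Lemma 4.4 holds with $n=mqe$ and $\epsilon=1/(qe)$. Put $n_0=m_0qe$ and write $n=mqe$. Extend the scalars of the objects of Section 5 to $k$.

Let $Y\to X$ be the $G$-torsor attached to $\phi$. It has a point $y$ over $\bar x$ with $\sigma y=y\phi(\sigma)$ for all $\sigma\in\pi$. Each $X_U$ with $U\in\cU$ has a pointed morphism to $(Y,y)$. By Lemma 5.2 and Proposition 3.4, there is an equivariant morphism $s:Y\to\WW$ such that all the schemes $X_U\times_\WW T$ are connected.

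The scheme $Y\times_\WW\tilde Z$ is a cover of $X$, and the diagonal action of $\Gamma$ on it is free. Its fiber $\Omega$ over $\bar x$ is a free right $\Gamma$-set with $n$ orbits, with a commuting action of $\pi$. Choose representatives $\omega_1,\dots,\omega_n$ of the orbits which lie over $y$, and write
$$\sigma\omega_i=\omega_{\tau(i)}\gamma_i,\qquad \rho(\sigma)=(\gamma_1,\dots,\gamma_n;\tau).$$
This defines a homomorphism $\rho:\pi\to\Gamma\wr S_n$. Projecting to $Y$ gives $\alpha(\gamma_i)=\phi(\sigma)$ for all $i$.

The set of orderings of $\Omega/\Gamma$ up to even permutations is the fiber over $\bar x$ of the double cover $(Y\times_\WW S)/G\to X$. This cover has a section by Proposition 5.4. So $\tau$ is always even, and $\rho$ is a lift of $\phi$ to $E_n(\alpha)$.

The $\omega_i$ identify $\tilde Z_{s(y)}$ with $\{1,\dots,n\}\times H$. The fiber of $X_U\times_\WW T$ over the base point of $X_U$ is the set of $m$-tuples in this set with distinct first entries, and $U$ acts on it through $\rho$. The action is transitive because $X_U\times_\WW T$ is connected. By Lemma 4.4 the group $\rho(U)$ is full.
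\end{proof}

The first part of the next corollary extends the theorem of Harbater and Stevenson [HS] to all $X$.

\begin{cor}
Let $(\phi,\alpha)$ be a finite embedding problem for $\pi$ with kernel $H$, and let $n$ be a positive multiple of $n_0$.\\
$(1)$ There is an open subgroup $\pi'$ of index $n$, with $\pi$ acting on $\pi/\pi'$ as $A_n$, such that $\phi|_{\pi'}$ lifts to a surjection $\pi'\to\Gamma$.\\
$(2)$ If $H$ is perfect, then $\phi$ lifts to a surjection $\pi\to E_n(\alpha)$.
\end{cor}

\begin{proof}
Take $\rho$ such that $M=\rho(\ker\phi)$ is full. For $(1)$, let $\pi'$ be the stabilizer of $1\in\{1,\dots,n\}$. Since $\ker\phi$ is transitive on this set, $\phi(\pi')=G$. The coordinate $\gamma_1$ of $\rho$ is a homomorphism on $\pi'$. It lifts $\phi|_{\pi'}$ and its image contains $H$.

For $(2)$, note that $M\cap H^n$ maps onto the product of any two factors. So for each $j\ge2$ it has elements with arbitrary first coordinate and trivial $j$-th coordinate. Since $H$ is perfect, iterated commutators of such elements, for $j=2,\dots,n$, generate $H\times1\times\dots\times1$. Hence $M=H\wr A_n$, and $\rho$ is onto.
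\end{proof}

In the last two theorems $k$ is finite or countable. Then there are only countably many lifting problems up to isomorphism.

\begin{thm}
Let $k$ be at most countable. Let $I$ be a cofinal set such that $A_n$ is a quotient of $\pi$ for every $n\in I$. Then there is an exact sequence
$$1\rightarrow\hat F_\omega\rightarrow\pi_1(X)\rightarrow\prod_{n\in I}A_n\rightarrow1.$$
If $k\supset\overline{\FF}_p$, one may take $I=\{n:n\ge\max(5,p)\}$. In general one may take the set of positive multiples of an integer depending only on $p$.
\end{thm}

\begin{proof}
Enumerate the lifting problems $(\phi_j,\alpha_j)$. By Theorem 6.1 there are distinct integers $n_j\in I$ and lifts $\rho_j:\pi\to E_{n_j}(\alpha_j)$ with $\rho_j(\ker\phi_j)$ full. They induce surjections $\pi\to A_{n_j}$. For each remaining $n\in I$ choose any surjection $\pi\to A_n$. The groups $A_n$ are simple and pairwise nonisomorphic, so the product of these maps is onto. Let $N$ be its kernel.

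As in the proof of Theorem 4.1, Lemma 4.5 shows that the image of $\pr_1\circ\rho_j|_N$ contains $\ker\alpha_j$. By Proposition 4.3(1) and Theorem 4.2(1), we have $N\cong\hat F_\omega$. The choices of $I$ are justified by Theorem 3.1.
\end{proof}

\begin{thm}
Let $k$ be at most countable. For almost all $\sigma\in\pi_1(X)$ with respect to Haar measure, the closed normal subgroup $N_\sigma$ generated by $\sigma$ is isomorphic to $\hat F_\omega$.
\end{thm}

\begin{proof}
Fix a lifting problem $(\phi,\alpha)$ and put $n=n_0$. Starting from $U_0=\ker\phi$, use Theorem 6.1 to choose lifts $\rho_j:\pi\to E_n(\alpha)$ of $\phi$ such that $M_j=\rho_j(U_{j-1})$ is full, and put $U_j=U_{j-1}\cap\ker\rho_j$.

Let $B_j$ be the set of $\sigma\in\pi$ such that $\rho_j(\sigma)$ lies in $\Gamma^n$ and has the property of Lemma 4.6 with respect to $M_j$. It is a union of cosets of $U_j$. The map $\rho_j$ sends each coset of $U_{j-1}$ onto a coset of $M_j$, whose elements normalize $M_j$. So by Lemma 4.6, the set $B_j$ has relative measure at least $|H\wr A_n|^{-1}$ in every coset of $U_{j-1}$. The complement of $B_1\cup\dots\cup B_j$ therefore has measure at most $(1-|H\wr A_n|^{-1})^j$. Thus almost every $\sigma$ lies in some $B_j$.

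For $\sigma\in B_j$, the group $\rho_j(N_\sigma)$ lies in $\Gamma^n$ and contains the group $M_0$ of Lemma 4.6. So $\pr_1\circ\rho_j|_{N_\sigma}$ lifts $\phi|_{N_\sigma}$, and its image contains $H$. There are only countably many lifting problems, so for almost all $\sigma$ the hypothesis of Proposition 4.3(1) holds for $N_\sigma$. Theorem 4.2(1) completes the proof.
\end{proof}

\end{document}
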